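\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrB{{\mathcal B}}
\def\scrD{{\mathcal D}}
\def\scrN{{\mathcal N}}
\def\scrT{{\mathcal T}}
\def\scrU{{\mathcal U}}
\def\cl{\operatorname{cl}}
\def\diam{\operatorname{diam}}
\def\GL{\operatorname{GL}}

\numberwithin{equation}{section}

\begin{document}

\title[The Steinhaus problem via lexicographic bases]
{The higher dimensional Steinhaus problem\\ via lexicographic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the three gap theorem, the first $N$ multiples of a real number cut the
circle $\RR/\ZZ$ into arcs of no more than three different lengths. Haynes and
Marklof showed that for a typical linear form in $d\geq 2$ variables, evaluated
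at the integer points of an expanding convex set, the number of lengths is
unbounded, although it does not tend to infinity. We give a short proof of their
theorem which uses no ergodic theory. At suitable scales, almost every linear
form arranges the lattice points in lexicographic order. The gap between the end
of one row and the start of the next then records the length of the row, and a
convex set has rows of many lengths. The proof covers all sequences of dilation
factors with bounded ratios.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The Steinhaus problem}

To a vector $\alpha\in\RR^d$ and a bounded convex set $\scrD\subset\RR^d$ we
attach the finite subset
\begin{equation}
S(\alpha,\scrD)=\{m\cdot\alpha \bmod 1 \mid m\in\ZZ^d\cap\scrD\}
\end{equation}
of the circle $\RR/\ZZ$. The lengths of the arcs between neighboring points are
its \emph{gaps}, and $G(\alpha,\scrD)$ denotes the number of different gaps.

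When $d=1$ we always have $G(\alpha,\scrD)\leq 3$, as conjectured by Steinhaus
and proved by S\'os \cite{Sos}, Sur\'anyi \cite{Suranyi} and
\'Swierczkowski \cite{Swier}. For boxes in higher dimensions, Geelen and Simpson
\cite{GS} and Chevallier \cite{Chev} found upper bounds which grow with the box.
Boshernitzan and Dyson showed that, for badly approximable $\alpha$, the number
of gaps stays bounded along the dilates $R\scrD=\{Rx\mid x\in\scrD\}$; see
Bleher, Homma, Ji, Roeder and Shen \cite{BHJRS}. Examples where it is unbounded
appear in \cite{BHJRS} and in work of Berth\'e and Kim \cite{BK}. The behavior
for typical $\alpha$ was determined by Haynes and Marklof \cite{HM}. Our purpose
is to give a simple proof of their result, in the following form.

\begin{thm}\label{thm:main}
For each $d\geq 2$ there is a set $P\subset\RR^d$, whose complement has Lebesgue
measure zero, with the following property. Suppose that $\alpha\in P$, that
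$\scrD\subset\RR^d$ is a bounded convex set with non-empty interior, and that
$0<R_1<R_2<\cdots$ satisfies
\begin{equation}\label{ratios}
R_i\to\infty,\qquad C:=\sup_i \frac{R_{i+1}}{R_i}<\infty .
\end{equation}
Then
\begin{equation}\label{unbounded}
\sup_i G(\alpha,R_i\scrD)=\infty
\end{equation}
and
\begin{equation}\label{bounded}
\liminf_i G(\alpha,R_i\scrD)<\infty .
\end{equation}
\end{thm}

Theorem 1 of \cite{HM} is this statement for subexponential sequences, that is,
those with $R_{i+1}/R_i\to1$. Some restriction on growth is necessary, since
either conclusion can be destroyed by passing to a subsequence. We will use
\eqref{ratios} only through the fact that every interval $[X,CX]$ with
$X\geq R_1$ contains some $R_i$.

\subsection{Comparison with the dynamical proof}

To our knowledge the argument in \cite{HM} is the only previous proof. Following
Marklof and Str\"ombergsson \cite{MS}, it writes the gaps as values of a function
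on the space of lattices. It then constructs a special lattice at which this
function takes many values, using a theorem of Ewald, Larman and Rogers
\cite{ELR} on line segments in the boundary of a convex body, and checks that the
function is continuous there. Finally, ergodicity of the diagonal flow shows that
almost every relevant orbit is dense, and so approaches the special lattice.

We keep the encoding by lattices from \cite{HM,MS}. We also take from
\cite[Lemma 1 and Proposition 5]{HM} the idea that parallel chords of different
lengths can select different gaps from an arithmetic progression. A ladder of
gaps of this kind is used for rectangles by Haynes \cite[Section 5]{Haynes}. Our
proof of the easier claim \eqref{bounded} is in essence that of
\cite[Propositions 3 and 4]{HM}.

The new ingredient is the use of lexicographic order to prove \eqref{unbounded}.
It has two advantages. First, neighbors in this order can be read off at once, so
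the gap function, its continuity and the theorem from \cite{ELR} are not needed.
Second, \emph{every} lattice can be sheared into lexicographic position, so no
orbit has to be steered towards a particular lattice. A shear amounts to a small
change in $\alpha$, and Lebesgue's density theorem can therefore take the place
of ergodicity. This way of using density points is familiar in metric Diophantine
approximation from Cassels' lemma \cite{Cassels50}.

Apart from basic facts about lattices and convex sets, we quote two classical
results.
\begin{itemize}
\item \emph{Lebesgue's density theorem.} Almost every point $\alpha$ of a
measurable set $E\subset\RR^d$ is a density point: the proportion of a ball
centered at $\alpha$ which lies in $E$ tends to $1$ as the radius tends to $0$.
\item \emph{Mahler's selection theorem} \cite[Chapter V]{CasselsGN}. Let
$\delta>0$. Any sequence of lattices of covolume one in $\RR^{d+1}$, none of
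which has a non-zero vector shorter than $\delta$, has a subsequence along which
suitably chosen bases converge to a basis of $\RR^{d+1}$.
\end{itemize}

\subsection{Outline}

Section \ref{sec:lattices} sets up the lattices and proves \eqref{bounded}. In
Section \ref{sec:lex} we show that a lexicographic basis forces many gaps. In
Section \ref{sec:density} we show that such bases exist for almost all $\alpha$,
and deduce Theorem \ref{thm:main}.

\section{The Steinhaus problem in terms of lattice points in a cylinder}
\label{sec:lattices}

We write vectors in $\RR^{d+1}$ as $z=(x,y)$, with \emph{horizontal part}
$x\in\RR^d$ and \emph{height} $y\in\RR$, and we use $|\cdot|$ for the Euclidean
norm. From now on $d\geq2$, and $\scrD$ and $(R_i)_i$ are as in Theorem
\ref{thm:main}. For $N\in\NN=\{1,2,\ldots\}$, consider the lattice
\begin{equation}
\Lambda(\alpha,N)=\big\{\big(N^{-1}m,\;N^d(m\cdot\alpha+n)\big)\;\big|\;
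m\in\ZZ^d,\ n\in\ZZ\big\},
\end{equation}
which has covolume one. The heights of its points in the cylinder
$N^{-1}R\scrD\times\RR$ are, up to the factor $N^d$, exactly the real numbers
which reduce modulo one to a point of $S(\alpha,R\scrD)$. Hence
$G(\alpha,R\scrD)$ \emph{is the number of distinct differences between
consecutive heights of lattice points in this cylinder.}

A small change in $\alpha$ shears the lattice: for $\beta\in\RR^d$,
\begin{equation}\label{shear}
\Lambda(\alpha+N^{-d-1}\beta,N)
=\{(x,\,y+x\cdot\beta)\mid (x,y)\in\Lambda(\alpha,N)\}.
\end{equation}

Call $\alpha$ \emph{recurrent} if, as $N\to\infty$ in some infinite set
$\scrN\subset\NN$, the lattices $\Lambda(\alpha,N)$ have bases which converge to
a basis of $\RR^{d+1}$. The next lemma is a form of Khintchine's observation that
singular vectors have measure zero; cf.~\cite[Chapter V]{CasselsDA} and
\cite{Dani}.

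\begin{lem}\label{lem:recurrent}
Almost every $\alpha\in\RR^d$ is recurrent.
\end{lem}

\begin{proof}
By periodicity we may restrict to $\alpha\in[0,1]^d$. For $0<\delta<1$, let
$A_N(\delta)$ be the set of such $\alpha$ for which $\Lambda(\alpha,N)$ has a
non-zero vector shorter than $\delta$. This vector satisfies $0<|m|<N$ and
$|m\cdot\alpha+n|<\delta N^{-d}$. There are at most $(2N)^d$ choices of $m$, and
each confines $\alpha$ to a set of measure at most $2\delta N^{-d}$. So
$A_N(\delta)$ has measure at most $2^{d+1}\delta$, and the same bound holds for
the increasing union $\bigcup_{J}\bigcap_{N\geq J}A_N(\delta)$. By Mahler's
theorem this union contains every non-recurrent $\alpha\in[0,1]^d$. Now let
$\delta\to0$.
\end{proof}

\begin{prop}\label{prop:few}
If $\alpha$ is recurrent, then \eqref{bounded} holds.
\end{prop}

\begin{proof}
The convergent bases are bounded. By rounding coordinates, we find $\rho>0$ such
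that every closed ball of radius $\rho$ meets $\Lambda(\alpha,N)$, for all
$N\in\scrN$. Choose $\theta>0$ so that $\theta\scrD$ contains a closed
$d$-dimensional ball of radius $\rho$.

Let $N\in\scrN$ and $R\in[\theta N,C\theta N]$. The cylinder
$N^{-1}R\scrD\times\RR$ contains a ball of radius $\rho$ centered at any given
height, so consecutive heights of lattice points in it differ by at most $2\rho$.
Each of these differences is thus the height of a lattice vector with
\begin{equation}
|x|\leq C\theta\diam\scrD,\qquad 0<y\leq 2\rho .
\end{equation}
Because our bases converge to a basis, the integer coordinates of such vectors
are bounded independently of $N$ and $R$. Hence so is $G(\alpha,R\scrD)$. For
every large $N\in\scrN$ the interval $[\theta N,C\theta N]$ contains some $R_i$,
and \eqref{bounded} follows.
\end{proof}

\section{Lexicographic bases and chords}\label{sec:lex}

Let $z_j=(x_j,y_j)$, $0\leq j\leq d$, be a basis of a lattice in $\RR^{d+1}$,
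with $x_0\neq0$. We call $x_0/|x_0|$ its \emph{direction} and $L=|x_0|+|x_1|$ its
\emph{size}. For $H\geq1$, we say that the basis is \emph{$H$-lexicographic} if,
for all $0\leq r\leq d$ and all integers $c_0,\ldots,c_r$ with $c_r\neq0$, the
vector $(x,y)=c_0z_0+\cdots+c_rz_r$ satisfies
\begin{equation}\label{lex}
|x|\leq HL\quad\Longrightarrow\quad c_r\,y>0 .
\end{equation}
In particular $y_0>0$. Condition \eqref{lex} says that, of two lattice points at
horizontal distance at most $HL$, the higher one is the one with the larger
coordinate in the last place where their coordinates differ.

\begin{prop}\label{prop:many}
Given $\scrD$ and $K\in\NN$, there is a unit vector $u\in\RR^d$ such that the
following holds for all sufficiently small $\epsilon>0$, all $\alpha\in\RR^d$ and
all $H\geq1$. If $\Lambda(\alpha,1)$ has an $H$-lexicographic basis of size $L$
whose direction $e$ satisfies $|e-u|<\epsilon$, then
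\begin{equation}\label{window}
G(\alpha,R\scrD)\geq K\qquad\text{whenever}\qquad
\frac{L}{\epsilon}\leq R\leq\frac{HL}{\diam\scrD}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: chords of different lengths.} For $t$ in the interior
$\scrD^\circ$ and a unit vector $v$, put
\begin{equation}
\lambda(t,v)=\sup\{s>0\mid t+sv\in\scrD\}.
\end{equation}
By convexity, $t+sv$ lies in $\scrD^\circ$ if $0<s<\lambda(t,v)$, and outside
$\cl\scrD$ if $s>\lambda(t,v)$. Both properties survive a small change in
$(t,v)$, so $\lambda$ is continuous.

Let $w$ be a point of $\cl\scrD$ farthest from the origin. Since $d\geq2$, there
is a unit vector $u$ orthogonal to $w$. The chord of $\scrD$ through
$t\in\scrD^\circ$ parallel to $u$ has length
\begin{equation}
\ell(t)=\lambda(t,u)+\lambda(t,-u)>0 .
\end{equation}
The ball of radius $|w|$ about the origin contains $\scrD$, and the line
$w+\RR u$ is tangent to it. Therefore $\ell(t)\to0$ as $t\to w$ in $\scrD^\circ$,
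and we can fix a set $\scrT\subset\scrD^\circ$ of $K$ points at which $\ell$
takes $K$ different values.

\emph{Step 2: each chord gives a gap.} Let $z_j=(x_j,y_j)$ be the given basis,
and let $R$ be as in \eqref{window}. Since $R\diam\scrD\leq HL$, ordering the
points of $\Lambda(\alpha,1)$ in the cylinder $R\scrD\times\RR$ by height is the
same as ordering them lexicographically.

For $t\in\scrT$, choose $z\in\Lambda(\alpha,1)$ whose horizontal part
$k\in\ZZ^d$ satisfies $|k-Rt|\leq\sqrt d$. As $x_0$ is a non-zero integer vector,
we have $1\leq L\leq\epsilon R$. So the points
\begin{equation}
t'=k/R,\qquad t''=(k+x_1)/R
\end{equation}
are within $(\sqrt d+1)\epsilon$ of $t$, and lie in $\scrD^\circ$ if $\epsilon$
is small. Thus $z$ and $z+z_1$ belong to the cylinder. Let $p_t$ and $q_t$ be the
largest integers for which
\begin{equation}\label{ends}
z+p_tz_0\qquad\text{and}\qquad z+z_1-q_tz_0
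\end{equation}
belong to the cylinder. These are the last point of one row and the first point
of the next. A lattice point lexicographically between them has the form $z+jz_0$
with $j>p_t$, or $z+z_1-jz_0$ with $j>q_t$, and so is outside the cylinder. The
points \eqref{ends} therefore have consecutive heights, and
\begin{equation}\label{gap}
y_1-(p_t+q_t)\,y_0
\end{equation}
is a gap of $S(\alpha,R\scrD)$.

\emph{Step 3: these gaps are different.} By the choice of $p_t$ and $q_t$,
\begin{equation}
\Big|\,(p_t+q_t)\frac{|x_0|}{R}-\lambda(t',e)-\lambda(t'',-e)\Big|
\leq\frac{2|x_0|}{R}\leq2\epsilon .
\end{equation}
By the continuity of $\lambda$, the number $(p_t+q_t)|x_0|/R$ is thus as close to
$\ell(t)$ as we wish, once $\epsilon$ is small in terms of $\scrD$, $u$ and
$\scrT$ alone. The $K$ integers $p_t+q_t$, $t\in\scrT$, are then distinct. Since
$y_0>0$, so are the $K$ gaps \eqref{gap}.
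\end{proof}

\section{Shears and density points; proof of Theorem \ref{thm:main}}
\label{sec:density}

\begin{prop}\label{prop:typical}
Let $\scrU$ be a non-empty open subset of the unit sphere in $\RR^d$, and let
$H\geq1$. For almost every $\alpha\in\RR^d$, the lattice $\Lambda(\alpha,1)$ has
an $H$-lexicographic basis with direction in $\scrU$.
\end{prop}

\begin{proof}
Let $E$ be the set of $\alpha$ for which there is no such basis. It is a Borel
set, because $\ZZ^{d+1}$ has countably many bases, and for each of them
\eqref{lex} amounts to countably many linear inequalities in $\alpha$. Rescaling
$x$ and $y$ by positive factors affects neither \eqref{lex} nor the direction. So
if $\Lambda(\alpha,N)$ has a basis of the required kind for some $N$, then
$\alpha\notin E$.

Suppose that $E$ has positive measure. By Lemma \ref{lem:recurrent} it has a
recurrent density point $\alpha$. Let $z_j^N=(x_j^N,y_j^N)$, $0\leq j\leq d$, be
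bases of $\Lambda(\alpha,N)$, $N\in\scrN$, which converge to a basis
$z_j=(x_j,y_j)$ of a lattice $\Lambda$.

\emph{Step 1: choice of basis.} Take $u\in\scrU$. For large $s$, a point of
$\Lambda$ nearest to $(su,0)$ has horizontal part $su+O(1)$, whose direction lies
in $\scrU$. After division by a positive integer this lattice vector is
primitive, and hence is the first member of a basis of $\Lambda$. The horizontal
parts of that basis span $\RR^d$, so some $d$ of them, including the first, are
linearly independent. Applying one fixed element of $\GL(d+1,\ZZ)$ to all our
bases, we may therefore assume that
\begin{equation}\label{choice}
x_0/|x_0|\in\scrU,\qquad x_0,\ldots,x_{d-1}\ \text{ is a basis of }\RR^d .
\end{equation}

\emph{Step 2: a bound for the coordinates.} Let $N\in\scrN$ be large, and suppose
that $(c_0,\ldots,c_d)\in\ZZ^{d+1}\setminus\{0\}$ satisfies
\begin{equation}\label{near}
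|c_0x_0^N+\cdots+c_dx_d^N|\leq H(|x_0^N|+|x_1^N|).
\end{equation}
Let $c_r$ be the last non-zero coordinate. Then $1+|c_d|\leq2|c_r|$, and so
\begin{equation}
c_0x_0^N+\cdots+c_{d-1}x_{d-1}^N=O(1+|c_d|)=O(|c_r|),
\end{equation}
uniformly in $N$. The vectors $x_0^N,\ldots,x_{d-1}^N$ converge to a basis of
$\RR^d$. Hence there is a constant $M\geq1$ such that, for all large
$N\in\scrN$, \eqref{near} implies
\begin{equation}\label{coords}
|c_j|\leq M|c_r|\qquad(0\leq j<r).
\end{equation}
Only horizontal parts are involved here, and a shear does not change them.

\emph{Step 3: choice of shear.} We look for $\beta\in\RR^d$ such that the new
heights $h_j=y_j+x_j\cdot\beta$ satisfy
\begin{equation}\label{steep}
h_0>0,\qquad h_r>M(h_0+\cdots+h_{r-1})\quad(1\leq r\leq d).
\end{equation}
By \eqref{choice}, for each $\tau\geq0$ there is a unique $\beta$ with
$h_j=\tau^{d-j}$ for $0\leq j<d$, and it depends continuously on $\tau$. At
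$\tau=0$ we have $h_d\neq0$, since the vectors $(x_j,h_j)$ still form a basis of
$\RR^{d+1}$. We may assume that this value of $h_d$ is positive, because changing
the signs of $z_d$ and $z_d^N$ does not affect Steps 1 and 2. Then \eqref{steep}
holds for small $\tau>0$.

\emph{Step 4: holes in $E$.} The inequalities \eqref{steep} are strict. There is
thus an open ball $\scrB\subset\RR^d$ such that they also hold for the numbers
$h_j^N=y_j^N+x_j^N\cdot\beta$, for all $\beta\in\scrB$ and all large $N\in\scrN$.
Under the assumption \eqref{near}, we obtain from \eqref{coords} that
\begin{equation}
\Big|\sum_{j<r}c_jh_j^N\Big|\leq M|c_r|\sum_{j<r}h_j^N<|c_r|\,h_r^N ,
\end{equation}
so $\sum_{j\leq r}c_jh_j^N$ has the sign of $c_r$. In view of \eqref{shear}, the
vectors $(x_j^N,h_j^N)$ therefore form an $H$-lexicographic basis of
$\Lambda(\alpha+N^{-d-1}\beta,N)$. For large $N$ its direction lies in $\scrU$,
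by \eqref{choice}. Hence
\begin{equation}
(\alpha+N^{-d-1}\scrB)\cap E=\emptyset
\end{equation}
for all large $N\in\scrN$. The set $\alpha+N^{-d-1}\scrB$ fills a fixed positive
proportion of the ball of radius $N^{-d-1}\sup_{\beta\in\scrB}|\beta|$ centered
at $\alpha$. This is impossible at a density point of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a countable base of non-empty open sets $\scrU$ for the unit sphere. Let $P$
be the set of recurrent $\alpha$ which satisfy the conclusion of Proposition
\ref{prop:typical} for all these $\scrU$ and all $H\in\NN$. This set depends only
on $d$, and its complement has measure zero by Lemma \ref{lem:recurrent} and
Proposition \ref{prop:typical}.

Let $\alpha\in P$. Proposition \ref{prop:few} gives \eqref{bounded}. For
\eqref{unbounded}, let $K\in\NN$, take $u$ and $\epsilon\leq1/R_1$ as in
Proposition \ref{prop:many}, and choose an integer
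$H\geq C\epsilon^{-1}\diam\scrD$. By the definition of $P$, the lattice
$\Lambda(\alpha,1)$ has an $H$-lexicographic basis whose direction $e$ satisfies
$|e-u|<\epsilon$. Its size $L$ is at least $1$, so $L/\epsilon\geq R_1$, and the
interval $[L/\epsilon,CL/\epsilon]$ contains some $R_i$. By \eqref{window} we
have $G(\alpha,R_i\scrD)\geq K$. As $K$ was arbitrary, \eqref{unbounded} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
V.~Berth\'e and D.~H.~Kim, Some constructions for the higher-dimensional
three-distance theorem, \emph{Acta Arith.} \textbf{184} (2018), 385--411.

\bibitem{BHJRS}
P.~M.~Bleher, Y.~Homma, L.~L.~Ji, R.~K.~W.~Roeder and J.~D.~Shen, Nearest
neighbor distances on a circle: multidimensional case, \emph{J. Stat. Phys.}
\textbf{146} (2012), 446--465.

\bibitem{Cassels50}
J.~W.~S.~Cassels, Some metrical theorems in Diophantine approximation. I,
\emph{Proc. Cambridge Philos. Soc.} \textbf{46} (1950), 209--218.

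\bibitem{CasselsDA}
J.~W.~S.~Cassels, \emph{An Introduction to Diophantine Approximation},
Cambridge University Press, 1957.

\bibitem{CasselsGN}
J.~W.~S.~Cassels, \emph{An Introduction to the Geometry of Numbers},
Springer, 1959.

\bibitem{Chev}
N.~Chevallier, Three distance theorem and grid graph, \emph{Discrete Math.}
\textbf{223} (2000), 355--362.

\bibitem{Dani}
S.~G.~Dani, Divergent trajectories of flows on homogeneous spaces and
Diophantine approximation, \emph{J. Reine Angew. Math.} \textbf{359} (1985),
55--89.

\bibitem{ELR}
G.~Ewald, D.~G.~Larman and C.~A.~Rogers, The directions of the line segments and
of the $r$-dimensional balls on the boundary of a convex body in Euclidean
space, \emph{Mathematika} \textbf{17} (1970), 1--20.

\bibitem{GS}
J.~F.~Geelen and R.~J.~Simpson, A two dimensional Steinhaus theorem,
\emph{Australas. J. Combin.} \textbf{8} (1993), 169--197.

\bibitem{Haynes}
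A.~Haynes, Gaps theorems for linear forms with cubic coefficients, preprint
(2026), arXiv:2610.07471.

\bibitem{HM}
A.~Haynes and J.~Marklof, Higher dimensional Steinhaus and Slater problems via
homogeneous dynamics, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) \textbf{53}
(2020), 537--557; arXiv:1707.04094.

\bibitem{MS}
J.~Marklof and A.~Str\"ombergsson, The three gap theorem and the space of
lattices, \emph{Amer. Math. Monthly} \textbf{124} (2017), 741--745.

\bibitem{Sos}
V.~T.~S\'os, On the distribution mod 1 of the sequence $n\alpha$,
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} \textbf{1} (1958),
127--134.

\bibitem{Suranyi}
J.~Sur\'anyi, \"Uber die Anordnung der Vielfachen einer reellen Zahl mod 1,
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} \textbf{1} (1958),
107--111.

\bibitem{Swier}
S.~\'Swierczkowski, On successive settings of an arc on the circumference of a
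circle, \emph{Fund. Math.} \textbf{46} (1959), 187--189.

\end{thebibliography}

\end{document}
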